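\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Runs}{\operatorname{Runs}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The sum of exponents of runs]{An upper bound for the sum of exponents of runs and weights on opposite Lyndon trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the exponents of the runs of a word of length $n$, over any alphabet, add up to less than $2.4\,n$. The previous upper bound was $3n$, and the known lower bound is $2.035\,n$. For binary words we obtain $2.349\,n$ for large $n$. The proof distributes the fractional parts of the exponents over the nodes of the Lyndon trees attached to two opposite orders, and bounds the total by a telescoping sum.
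\end{abstract}

\maketitle

\section*{Introduction}

A \emph{run}, or maximal repetition, of a word is an occurrence of a factor which is at least twice as long as its least period and which cannot be extended, to either side, with the same period. Its \emph{exponent} is its length divided by its period. Runs encode all the powers that occur in a word, and their number and the sum of their exponents are the two basic measures of the size of this encoding. Let $\rho(n)$ and $\sigma(n)$ be the maxima of these two quantities over the words of length $n$. Kolpakov and Kucherov \cite{KK} proved that both are $O(n)$, without explicit constants.

The number of runs is now known quite precisely. The Runs Theorem of Bannai, I, Inenaga, Nakashima, Takeda and Tsuruta \cite{BIINTT} says that $\rho(n)<n$, and sharper bounds for binary words were obtained in \cite{FHIL,Ho}. Much less is known about the exponents.

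\begin{question}\label{q:main}
\cite{KK,CI,CKRRW}. What is the least constant $c$ such that $\sigma(n)\le cn$ for all $n$?
\end{question}

Kolpakov and Kucherov conjectured the bound $2n$ for binary words. This was refuted by Crochemore, Kubica, Radoszewski, Rytter and Wale\'n \cite{CKRRW}, who found arbitrarily long words with sum of exponents greater than $2.035\,n$. In the other direction, Crochemore and Ilie \cite{CI} proved the bound $5.6\,n$, and suggested that a computer verification could lower it to $2.9\,n$. The bound $4.1\,n$ was proved in \cite{CKRRW}. The best bound proved so far is, to our knowledge, $\sigma(n)<3n$, from \cite{BIINTT}.

Our main result is Theorem \ref{thm:main}, which bounds the sum of the exponents diminished by one. It has the following consequence.

\begin{theorem}\label{thm:intro}
For every $n\ge1$ we have $\sigma(n)<\frac{12}{5}\,n$.
\end{theorem}

This does not answer Question \ref{q:main} completely. It reduces the range for $c$ from $[2.035,\,3]$ to $[2.035,\,2.4]$, and the exact value remains open. The proof uses no computer calculation.

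We start, as in \cite{CKRRW,BIINTT}, by giving each run a set of positions taken from its Lyndon roots, in such a way that different runs receive disjoint sets. A run with $h$ positions has exponent $h+1+\theta$ with $\theta<1$, and the bound $3n$ comes from replacing every $\theta$ by $1$. We show that the numbers $\theta$ add up to less than $2n/5$.

The closest earlier argument is that of Bannai, Mieno and Nakashima \cite{BMN}. They observed that the part of a run to the left of a Lyndon root is controlled by the left sibling of that root in the Lyndon tree, and they summed this estimate over the tree to count occurrences of primitively rooted squares. We use their observation, in the form of Lemma \ref{lem:shapes}~(a), and add two ingredients. The first is a potential which turns the estimate, once divided by the period, into a linear bound. The second is a transfer between the two trees: a run for which $\theta$ is as large as possible forces an unbalanced node in the tree of the \emph{opposite} order, and this node pays for part of $\theta$.

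The article is organized as follows. Section \ref{sec:prelim} collects what we need about runs, Lyndon words and Lyndon trees. In Section \ref{sec:roots} we locate the roots of a run in the two trees and bound $\theta$ in terms of the corresponding nodes. In Section \ref{sec:bound} we introduce the potential and prove the main theorem. Section \ref{sec:examples} contains consequences for binary words and for runs of large exponent, and an example.

\medbreak
\textbf{Notation.} $\N$ is the set of positive integers. Intervals such as $[i,j]$ and $[i,j)$ consist of integers. We fix a word $w=w_1\cdots w_n$, $n\ge1$, over an arbitrary alphabet, and we let $w_{n+1}$ be a letter which does not occur in $w$. We write $w[i,j)=w_i\cdots w_{j-1}$.

\section{Preliminaries}\label{sec:prelim}

The material in this section is standard. We state it in the form in which it will be used.

\subsection{Runs and Lyndon words}

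A \emph{run} of $w$ is a triple $r=(s,t,p)$, with $1\le s<t\le n+1$, such that
\begin{itemize}
\item $p$ is the least period of $w[s,t)$, and $t-s\ge 2p$;
\item $w_t\ne w_{t-p}$, and either $s=1$ or $w_{s-1}\ne w_{s-1+p}$.
\end{itemize}
Its exponent is $e(r)=(t-s)/p$. The set of runs of $w$ is denoted by $\Runs(w)$.

\begin{remark}\label{rem:unique}
A run $(s,t,p)$ is determined by $p$ and any one position $k\in[s,t-p]$. Indeed, $t-p$ is the least $x\ge k$ with $w_x\ne w_{x+p}$, and $s$ is the least positive integer such that $w_x=w_{x+p}$ for all $x\in[s,k)$.
\end{remark}

Given a total order on the letters, a non-empty word is \emph{Lyndon} if it is lexicographically smaller than all its proper non-empty suffixes. We use the following facts; see \cite[Chapter 5]{Lo}.
\begin{enumerate}
\item[(L1)] A primitive word of length $p$ has $p$ distinct conjugates, and exactly one of them is Lyndon.
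\item[(L2)] If $v$ is a proper non-empty suffix of a Lyndon word $\lambda$, then $\lambda x<vy$ for all words $x,y$.
\item[(L3)] A Lyndon word of length at least $2$ begins with $c^jd$, for some $j\geq 1$ and letters $c<d$, and its last letter is different from $c$.
\end{enumerate}
Property (L2) holds because $\lambda<v$ and $v$ is shorter than $\lambda$, so that the comparison is decided at a letter of $v$.

\subsection{The two Lyndon trees}

Fix a total order $<_+$ on the letters, including $w_{n+1}$, and let $<_-$ be the opposite order. For $\eps\in\{+,-\}$ and $i,j\in[1,n+1]$, we write $i\prec_\eps j$ if $w_i\cdots w_{n+1}$ is lexicographically smaller than $w_j\cdots w_{n+1}$ with respect to $<_\eps$. None of these suffixes is a prefix of another one. Hence $\prec_+$ and $\prec_-$ are opposite total orders on $[1,n+1]$. We add two auxiliary positions $0$ and $n+2$, which we declare to be smaller than all the elements of $[1,n+1]$ for both orders.

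\begin{defn}
A \emph{node} is a pair $(\eps,k)$, where $\eps\in\{+,-\}$ and $k\in[1,n+1]$. Its \emph{shape} is the pair $\sh(\eps,k)=(a,b)$ given by
\[
a=\min\{x\in\N:\ k-x\prec_\eps k\},\qquad b=\min\{x\in\N:\ k+x\prec_\eps k\}.
\]
\end{defn}

For fixed $\eps$, these are the nodes of the Cartesian tree of the order $\prec_\eps$. Up to the treatment of the end markers, this is the Lyndon tree of $w$ \cite{HR}, and $a$, $b$ are the lengths of the two factors which are joined at the node. We only need the following property.

\begin{lemma}\label{lem:telescope}
Let $\psi:\N\to\mathbb{R}$ satisfy $\psi(1)=0$, and put
\begin{equation}\label{eq:Delta}
\Delta(a,b)=\psi(a+b)-\psi(a)-\psi(b).
\end{equation}
Then $\sum_{k=1}^{n+1}\Delta(\sh(\eps,k))=\psi(n+2)$ for each $\eps\in\{+,-\}$.
\end{lemma}

\begin{proof}
Call a pair $0\le i<j\le n+2$ an \emph{arc} if $i\prec_\eps x$ and $j\prec_\eps x$ whenever $i<x<j$. We prove by induction on $j-i$ that every arc satisfies
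\[
\sum_{i<x<j}\Delta(\sh(\eps,x))=\psi(j-i).
\]
If $j-i=1$, both sides vanish. Otherwise, let $k$ be the $\prec_\eps$-smallest position strictly between $i$ and $j$. Then $\sh(\eps,k)=(k-i,j-k)$, and both $(i,k)$ and $(k,j)$ are arcs. So the sum equals $\psi(k-i)+\psi(j-k)+\Delta(k-i,j-k)=\psi(j-i)$. The lemma is the case of the arc $(0,n+2)$.
\end{proof}

\section{Lyndon roots and the excess of a run}\label{sec:roots}

In this section we compute the shapes of the nodes given by the Lyndon roots of a run. We then split the exponent into a part that counts positions and a remainder, and we bound the remainder in terms of these shapes.

\subsection{Roots in the two trees}

Let $r=(s,t,p)$ be a run. A position $k\in[s,t-p]$ is an \emph{$\eps$-root} of $r$ if $w[k,k+p)$ is Lyndon with respect to $<_\eps$. The word $w[s,s+p)$ is primitive, since $p$ is the least period. By (L1), the $\eps$-roots are exactly the elements of $[s,t-p]$ in a certain residue class modulo $p$, and the same Lyndon word starts at all of them.

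The \emph{sign} of $r$ is the unique $\eta\in\{+,-\}$ such that $w_t<_\eta w_{t-p}$. For $x\in[s,t-p]$, the suffixes starting at $x$ and at $x+p$ have their first $t-p-x$ letters in common, and continue with $w_{t-p}$ and $w_t$ respectively. Therefore
\begin{equation}\label{eq:monotone}
x+p\prec_\eta x\quad\text{and}\quad x\prec_{-\eta}x+p,\qquad x\in[s,t-p].
\end{equation}

In part (a) of the next lemma, the value of the second coordinate is the key lemma of \cite{BIINTT}, and the inequality for the first coordinate is a form of the observation in \cite[Section 4]{BMN}.

\begin{lemma}\label{lem:shapes}
Let $r=(s,t,p)$ be a run of sign $\eta$.
\begin{enumerate}
\item[(a)] If $k$ is an $\eta$-root of $r$, then $\sh(\eta,k)=(a,p)$ with $a\ge k-s+1$.
\item[(b)] If $k-p$ and $k$ are both $(-\eta)$-roots of $r$, then $\sh(-\eta,k)=(p,b)$ with $b>p$.
\end{enumerate}
\end{lemma}

\begin{proof}
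(a) By (L2), $k\prec_\eta x$ for $k<x<k+p$, and by \eqref{eq:monotone}, $k+p\prec_\eta k$. So the second coordinate is $p$. Now let $x\in[s,k)$, and take $j\ge1$ such that $x+jp\in[k,k+p)$. The positions $x,x+p,\dots,x+(j-1)p$ belong to $[s,t-p]$, so \eqref{eq:monotone} gives
\[
k\preceq_\eta x+jp\prec_\eta\dots\prec_\eta x+p\prec_\eta x.
\]
Hence no element of $[s,k)$ is smaller than $k$, that is, $a\ge k-s+1$.

(b) Let $\lambda=w[k-p,k)=w[k,k+p)$. If $k-p<x<k+p$ and $x\ne k$, then the suffix starting at $x$ begins with a proper non-empty suffix of $\lambda$. So $k\prec_{-\eta}x$ by (L2). Moreover $k-p\prec_{-\eta}k\prec_{-\eta}k+p$ by \eqref{eq:monotone}. The statement follows.
\end{proof}

\subsection{Handles and excess}

We say that a position $k\in[2,n]$ is \emph{repeated} if $w_{k-1}=w_k$. The following is a slight variant of the assignment of positions in \cite{BIINTT}; the term ``handle'' is taken from \cite{CKRRW}.

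\begin{defn}
Let $r=(s,t,p)$ be a run of sign $\eta$. Its set of \emph{handles} $H(r)$ is $[s+1,t-1]$ if $p=1$, and is the set of non-repeated $\eta$-roots of $r$ if $p\ge2$. The \emph{excess} of $r$ is
\[
\theta(r)=e(r)-1-|H(r)|.
\]
\end{defn}

Runs of period $1$ have excess $0$.

\begin{lemma}\label{lem:handles}
If $r=(s,t,p)$ has sign $\eta$, then every $\eta$-root $k>s$ is a handle of $r$. The sets $H(r)$, $r\in\Runs(w)$, are non-empty and pairwise disjoint subsets of $[1,n]$. In particular,
\begin{equation}\label{eq:count}
|\Runs(w)|\le\sum_{r\in\Runs(w)}|H(r)|\le n.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is clear if $p=1$. If $p\ge2$ and $k>s$ is an $\eta$-root, then $w_{k-1}=w_{k+p-1}\ne w_k$ by (L3), so $k$ is not repeated. The interval $[s+1,s+p]$ lies in $[s,t-p]$ and contains an $\eta$-root. Hence $H(r)\ne\emptyset$.

It remains to see that a handle $k$ determines its run. If $k$ is repeated, then $p=1$. Otherwise $p\ge2$, and $k\prec_\eta k+1$ by (L2). This determines $\eta$, and then $p$ is the second coordinate of $\sh(\eta,k)$, by Lemma \ref{lem:shapes}~(a). In both cases we conclude by Remark \ref{rem:unique}.
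\end{proof}

Let $r=(s,t,p)$ be a run of sign $\eta$ with $p\ge2$, and let $k=\min H(r)$. We call $\nu(r)=(\eta,k)$ the \emph{principal node} of $r$. By Lemma \ref{lem:handles}, different runs have different principal nodes, and the handles of $r$ are all the elements $k,k+p,k+2p,\dots$ of $[s,t-p]$. Put
\[
\alpha=k-s,\qquad \beta=t-k-p\,|H(r)|.
\]
Then
\begin{equation}\label{eq:theta}
0\le\alpha\le p,\qquad 0\le\beta\le p-1,\qquad \theta(r)=\frac{\alpha+\beta-p}{p}.
\end{equation}
We say that $r$ is \emph{exceptional} if $\alpha=p$ and $\beta=p-1$. For $a,b\in\N$, define
\begin{equation}\label{eq:g}
g(a,b)=\frac{\max\{0,\ \min\{a,b\}-2\}}{b}.
\end{equation}

\begin{prop}\label{prop:excess}
Let $r=(s,t,p)$ be a run with $p\ge2$.
\begin{enumerate}
\item[(a)] If $r$ is not exceptional, then $\theta(r)\le g(\sh\nu(r))$.
\item[(b)] If $r$ is exceptional, then $\theta(r)=g(\sh\nu(r))+1/p$. Moreover, there are three nodes whose positions belong to $[s,t-p]$ and whose shapes are
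\begin{equation}\label{eq:three}
(1,p),\qquad (p+1,p),\qquad (p,b)\ \text{ for some } b>p.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $\nu(r)=(\eta,k)$. By Lemma \ref{lem:shapes}~(a), its shape is $(a,p)$ with $a\ge\alpha+1$.

(a) As $\beta\le p-1$, we have $\alpha+\beta-p\le\alpha-1\le a-2$. As $r$ is not exceptional, we also have $\alpha+\beta-p\le p-2$. The claim follows from \eqref{eq:theta}.

(b) Here $s=k-p$ is an $\eta$-root which is not a handle, so it is repeated. By (L3), the Lyndon word $w[s,k)=w[k,k+p)$ begins with $c^jd$, where $c<_\eta d$. Since $w_{s-1}=w_s=c$, the suffix starting at $s-1$ begins with $c^{j+1}$. Thus $s-1\prec_\eta s$ and $s-1\prec_\eta k$. Together with Lemma \ref{lem:shapes}~(a), this gives
\[
\sh(\eta,s)=(1,p),\qquad \sh(\eta,k)=(p+1,p).
\]
In particular $g(\sh\nu(r))=(p-2)/p$, whereas $\theta(r)=(p-1)/p$.

Finally, $t-s\ge\alpha+p+\beta=3p-1$, so the interval $[s,t-p]$ has at least $2p$ elements. It therefore contains two $(-\eta)$-roots $k'-p$ and $k'$. By Lemma \ref{lem:shapes}~(b), the node $(-\eta,k')$ has shape $(p,b)$ with $b>p$.
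\end{proof}

For each exceptional run $r$, we fix a set $N(r)$ of three nodes as in Proposition \ref{prop:excess}~(b).

\begin{lemma}\label{lem:disjoint}
The sets $N(r)$, for $r$ exceptional, are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $(x,y)$ be the shape of a node of $N(r)$. As $p\ge2$, the three cases in \eqref{eq:three} satisfy, respectively, the mutually exclusive conditions
\[
x=1,\qquad x>y,\qquad 2\le x<y.
\]
We have $p=y$ in the first two cases and $p=x$ in the third. So the node determines $p$. Its position belongs to $[s,t-p]$, and hence it determines $r$ by Remark \ref{rem:unique}.
\end{proof}

\section{An upper bound for the sum of exponents}\label{sec:bound}

We now choose the function $\psi$ in Lemma \ref{lem:telescope}. We need $\Delta$ to dominate $g$ at every node, with enough room left at the nodes \eqref{eq:three} to cover the additional term $1/p$.

\subsection{A potential for the shapes}

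From now on we take
\[
\psi(m)=0\quad\text{for } 1\le m\le4,\qquad\qquad
\psi(m)=\frac m5-1+\frac4{3m}\quad\text{for } m\ge5.
\]
Then $\psi(5)=\frac4{15}$, $\psi(6)=\frac{19}{45}$ and $\psi(7)=\frac{62}{105}$. For $m\ge5$ we have $\psi(m+1)-\psi(m)=\frac15-\frac{4}{3m(m+1)}$. Hence $\psi$ is non-decreasing, and
\begin{equation}\label{eq:increment}
\psi(m+1)-\psi(m)\ge\frac7{45}\qquad\text{for all } m\ge4.
\end{equation}
With $\Delta$ and $g$ as in \eqref{eq:Delta} and \eqref{eq:g}, we define the \emph{reserve} of a shape by
\[
R(a,b)=\Delta(a,b)-g(a,b).
\]

\begin{lemma}\label{lem:positive}
Let $a,b\in\N$ and $m=\min\{a,b\}$. Then $\Delta(a,b)\ge\max\{0,\,1-2/m\}$. In particular, $R(a,b)\ge0$.
\end{lemma}

\begin{proof}
Put $M=\max\{a,b\}$. If $m\le4$, then $\Delta(a,b)=\psi(M+m)-\psi(M)\ge0$, which settles the cases $m=1,2$. If $m=M=3$, this difference is $\frac{19}{45}>\frac13$. If $m\in\{3,4\}$ and $M\ge4$, it is at least $\frac{7m}{45}$ by \eqref{eq:increment}, and we have $\frac{21}{45}>\frac13$ and $\frac{28}{45}>\frac12$.

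If $m\ge5$, then $M(m+M)\ge2m^2$ gives
\[
\Delta(a,b)=1-\frac4{3m}-\frac{4m}{3M(m+M)}\ \ge\ 1-\frac4{3m}-\frac2{3m}=1-\frac2m.
\]
The last assertion holds because $b\ge m$, so that $g(a,b)\le\max\{0,\,1-2/m\}$.
\end{proof}

\begin{lemma}\label{lem:reserve}
If $b>p\ge2$, then
\[
R(1,p)+R(p+1,p)+R(p,b)\ge\frac1p.
\]
\end{lemma}

\begin{proof}
All three terms are non-negative by Lemma \ref{lem:positive}. We distinguish four cases.

If $p=2$, then $R(3,2)=\psi(5)=\frac4{15}$. Also $R(2,b)=\psi(b+2)-\psi(b)$, which equals $\frac4{15}$ for $b=3$ and is at least $\frac{14}{45}>\frac4{15}$ for $b\ge4$, by \eqref{eq:increment}. So the sum is at least $\frac8{15}>\frac12$.

If $p=3$, then $R(4,3)=\frac{62}{105}-\frac13=\frac9{35}$. By \eqref{eq:increment}, $R(3,b)\ge\frac{21}{45}-\frac14=\frac{13}{60}$. Both numbers exceed $\frac16$, so the sum exceeds $\frac13$.

If $p=4$, then already $R(1,4)=\psi(5)=\frac4{15}>\frac14$.

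If $p\ge5$, then $R(1,p)\ge\frac7{45}$ by \eqref{eq:increment}, and Lemma \ref{lem:positive} gives
\[
R(p,b)\ \ge\ \frac{p-2}{p}-\frac{p-2}{p+1}=\frac1p-\frac3{p(p+1)}\ \ge\ \frac1p-\frac1{10}.
\]
This is enough, since $\frac7{45}>\frac1{10}$.
\end{proof}

\subsection{The main theorem}

We can now add up the excesses over both trees.

\begin{theorem}\label{thm:main}
Let $w$ be a word of length $n\ge1$ over any alphabet. Then
\begin{equation}\label{eq:main}
\sum_{r\in\Runs(w)}\bigl(e(r)-1\bigr)<\frac75\,n.
\end{equation}
Consequently,
\begin{equation}\label{eq:main2}
\sum_{r\in\Runs(w)}e(r)<\frac75\,n+|\Runs(w)|\le\frac{12}5\,n.
\end{equation}
\end{theorem}

\begin{proof}
Recall that runs of period $1$ have excess $0$, that the other runs have pairwise different principal nodes, and that $g\ge0$. By Proposition \ref{prop:excess} and Lemma \ref{lem:reserve},
\[
\sum_{r\in\Runs(w)}\theta(r)\ \le\ \sum_{\nu}g(\sh\nu)\ +\sum_{r\text{ exceptional}}\ \sum_{\nu\in N(r)}R(\sh\nu),
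\]
where the first sum on the right is over all the nodes of both trees. The sets $N(r)$ are disjoint by Lemma \ref{lem:disjoint}, and $R\ge0$ by Lemma \ref{lem:positive}. So the double sum is at most $\sum_\nu R(\sh\nu)$. As $g+R=\Delta$, Lemma \ref{lem:telescope} yields
\[
\sum_{r\in\Runs(w)}\theta(r)\le\sum_\nu\Delta(\sh\nu)=2\,\psi(n+2).
\]
If $n\le2$, then $\psi(n+2)=0$. If $n\ge3$, then $\psi(n+2)\le\frac{n+2}5-1+\frac4{15}=\frac n5-\frac13$. In both cases $\psi(n+2)<n/5$. Using \eqref{eq:count}, we conclude that
\[
\sum_{r\in\Runs(w)}\bigl(e(r)-1\bigr)=\sum_{r\in\Runs(w)}|H(r)|+\sum_{r\in\Runs(w)}\theta(r)<n+\frac25\,n.
\]
This is \eqref{eq:main}. We obtain \eqref{eq:main2} by adding $|\Runs(w)|$ to both sides and using \eqref{eq:count} again.
\end{proof}

Theorem \ref{thm:intro} follows from \eqref{eq:main2}.

\section{Some consequences and an example}\label{sec:examples}

Inequality \eqref{eq:main} can be combined with any bound on the number of runs of a given kind. We do this in two cases.

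\subsection{Binary words and runs of large exponent}

Holub \cite{Ho} proved, with the help of a computer, that a binary word of length $n$ has at most $(\frac{183}{193}+o(1))\,n$ runs. The next statement is the only one in this article that depends on that result.

\begin{cor}
If $n$ is large enough, then the sum of the exponents of the runs of a binary word of length $n$ is less than $2.349\,n$.
\end{cor}

\begin{proof}
Apply the first inequality in \eqref{eq:main2}, and note that $\frac75+\frac{183}{193}<2.3482$.
\end{proof}

For an integer $k\ge2$, it is shown in \cite{BIINTT} that there are fewer than $n/(k-1)$ runs of exponent at least $k$, and that their exponents add up to less than $n(k+1)/(k-1)$. For a real threshold $x$ with $2<x<3$, the first of these bounds gives only $n$. For $k=3$, the second one is $2n$. We improve the former when $x>\frac{12}5$, and also the latter.

\begin{cor}
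Let $w$ be a word of length $n\geq 1$.
\begin{enumerate}
\item[(a)] For every real $x\ge2$, the word $w$ has fewer than $\frac{7n}{5(x-1)}$ runs of exponent at least $x$.
\item[(b)] The exponents of the runs of $w$ of exponent at least $3$ add up to less than $1.9\,n$.
\end{enumerate}
\end{cor}

\begin{proof}
All the terms in \eqref{eq:main} are positive, so the inequality remains valid for any subset of $\Runs(w)$. This gives (a). If $r=(s,t,p)$ has exponent at least $3$, then $[s+1,t-p]$ has at least $2p$ elements, and $|H(r)|\ge2$ by Lemma \ref{lem:handles}. By \eqref{eq:count} there are at most $n/2$ such runs. So their exponents add up to less than $\frac75n+\frac12n$.
\end{proof}

\subsection{An exceptional run}

The following small word shows the transfer between the two trees.

\begin{example}
Let $w=\mathtt{aababaa}$, with $w_8<_+\mathtt{a}<_+\mathtt{b}$. The positions are ordered as follows:
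\[
8\prec_+7\prec_+6\prec_+1\prec_+4\prec_+2\prec_+5\prec_+3.
\]
There are two runs of period $1$, with handles $2$ and $7$ respectively. The remaining run is $r=(2,7,2)$, which is the factor $\mathtt{ababa}$. It has sign $+$ and exponent $\frac52$. Its $+$-roots are $2$ and $4$, and $2$ is repeated. So $H(r)=\{4\}$, $\alpha=2$, $\beta=1$, and $r$ is exceptional with $\theta(r)=\frac12$. The set $N(r)$ consists of the nodes
\[
(+,2),\qquad(+,4),\qquad(-,5),
\]
with shapes $(1,2)$, $(3,2)$, $(2,4)$ and reserves $0$, $\frac4{15}$, $\frac{19}{45}$. The function $g$ vanishes at all three. Thus the two nodes in the tree of $<_+$ do not cover the excess, and the node in the opposite tree is needed.
\end{example}

\begin{remark}
The constant $\frac75$ in \eqref{eq:main} cannot be replaced by $1$. Indeed, the words of \cite{CKRRW} have sum of exponents greater than $2.035\,n$ and at most $n$ runs, so for them the left side of \eqref{eq:main} exceeds $1.035\,n$. We do not expect $\frac75$ to be optimal, because the only information that we have used about $\beta$ in \eqref{eq:theta} is the bound $\beta\le p-1$.
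\end{remark}

\end{document}
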